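\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PGammaL}{\mathrm{P\Gamma L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}

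\title{Completing the classification of the transitive groups\\ of prime-squared degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd prime $p$, we give an explicit list of the imprimitive permutation groups of degree $p^2$, and decide which members of the list are conjugate. This completes a classification of Dobson and Witte, which left out $11$, $23$ and all primes of the form $(q^d-1)/(q-1)$. The main steps are a description of the $\PGL(d,q)$-invariant codes modulo any power of the defining characteristic, and a vanishing theorem for their first cohomology. As applications, we count the groups of degree $p^2$ for small $p$, and we classify the finite irreducible monomial groups of prime degree whose permutation part has socle $\PSL(d,q)$.

\smallskip\noindent\emph{Keywords:} permutation group, cyclic code, crossed homomorphism, monomial group
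\end{abstract}

\section{Introduction}

A theorem of Burnside from 1901 says that a transitive group of prime degree $p$ either lies in $\AGL(1,p)$ or is doubly transitive. The classification of the finite simple groups turns this into a list. We write $N(S)$ for the normalizer of $S$ in $\Sym(p)$.

\begin{theorem}[{\cite[Cor.~4.2]{Feit}; see also \cite[\S2.1]{BFO}}]\label{degreep}
The socle $S$ of a transitive group of odd prime degree $p$ is simple and transitive, and $N(S)/S$ is cyclic of order $n_S$ dividing $p-1$. Up to conjugacy, one of the following holds.
\begin{enumerate}
\item $S=\Z_p$ and $N(S)=\AGL(1,p)$.
\item $S=A_p$, $p\ge7$ and $n_S=2$.
\item $S=\PSL(2,11)$ or $M_{11}$ with $p=11$, or $S=M_{23}$ with $p=23$; here $n_S=1$.
\item $S=\PSL(d,q)=\PGL(d,q)\cong\SL(d,q)$ and $N(S)=\PGammaL(d,q)$, where $q=r^t$ with $r$ prime, $d$ is prime, and $p=(q^d-1)/(q-1)\ge5$.
\end{enumerate}
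Each $S$ has at most two inequivalent transitive actions of degree $p$.
\end{theorem}

Dobson and Witte \cite{DW} took up degree $p^2$. The primitive groups of this degree are covered by work of Wielandt and the list of doubly transitive groups (see \cite[\S2]{DW}), so the issue is the imprimitive ones. They found all those whose Sylow $p$-subgroup is not $\Z_p\wr\Z_p$. They reduced the remaining case to finding the subgroups of $(\Z_n)^p$ that are invariant under a group $H$ of degree $p$, and the crossed homomorphisms from $H$ to the quotients. They carried this out for $H$ solvable, alternating or symmetric. Their classification therefore omits $11$, $23$ and the primes $(q^d-1)/(q-1)$, among them all Fermat and Mersenne primes. Three problems are posed at the end of \cite[\S5]{DW}:
\begin{itemize}
\item extend the Bardoe--Sin description \cite{BS} of the $\PSL(d,q)$-invariant codes from prime to prime-power moduli;
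\item compute the first cohomology groups for $\PSL(2,11)$, $M_{11}$, $M_{23}$ and $\PSL(d,q)$;
\item represent each cohomology class explicitly.
\end{itemize}
The projective groups are also the obstacle in the classification of finite monomial linear groups of prime degree. After the work of Dixon and Zalesskii \cite{DZ}, that classification was carried out by B\'acskai, Flannery and O'Brien \cite{BFO} apart from this one family.

We solve the three problems (Theorems~\ref{codes} and~\ref{cohom}). The outcome is Theorem~\ref{main}, which lists the imprimitive groups of degree $p^2$ for every odd $p$ and settles their conjugacy. (For $p=2$ they are $\Z_4$, $\Z_2\times\Z_2$ and $\Z_2\wr\Z_2$.)

\begin{definition}
We use the following notation.
\begin{itemize}
\item $\Omega=\Z_p$, and $Z\le\Sym(p)$ is the group of translations $z_\alpha\colon x\mapsto x+\alpha$.
\item $\cS$ is a set of representatives, each containing $Z$, for the conjugacy classes of the groups $S$ in Theorem~\ref{degreep}. For $S=\PSL(d,q)$, we fix a generator $\xi$ of the multiplicative group of $\F=\F_{q^d}$, and identify $\alpha\in\Omega$ with the projective point $\F_q\xi^\alpha$.
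\item $H$ is a group with $S\le H\le N(S)$ for some $S\in\cS$, and $H_0$, $S_0$ are the stabilizers of $0$. In the projective case we write $H=\SL(d,q)\rtimes\Gal(\F_q/\F_{q_0})$, using a basis whose first vector spans the point $0$.
\item $M_n$ is the group of functions $\Omega\to\Z_n$, and $M_n^0$ consists of those with sum $0$. If $p\nmid n$, then $M_n=\Z_n\oplus M_n^0$, where $\Z_n$ stands for the constant functions.
\item $C_i\le M_p$ is the space of polynomial functions of degree less than $i$.
\end{itemize}
\end{definition}

\begin{definition}\label{defK}
Let $\ell\ne p$ be prime, and let $\zeta$ be a primitive $p$th root of unity over the $\ell$-adic integers. For $\nu\colon\Omega\setminus\{0\}\to\{0,\dots,a\}$ with $\nu(\ell i)=\nu(i)$, put
\[
K(\nu)=\Bigl\{f\in M^0_{\ell^a}:\ \sum_{\alpha}f(\alpha)\zeta^{-i\alpha}\equiv0\pmod{\ell^{\nu(i)}}\ \text{ for all }i\ne0\Bigr\}.
\]
Now suppose $S=\PSL(d,q)$ and $\ell=r$, and choose $\zeta$ to reduce to $\xi^{q-1}$. For an integer $N\ge0$ with base-$r$ digits $N_0,N_1,\dots$, and for $j\in\Z_t$, let
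\[
w_j(N)=\sum_u N_u\,r^{(u-j)\bmod t}.
\]
The \emph{type} of $i\in\{1,\dots,p-1\}$ is the integer vector $s(i)$ with $s_j(i)=w_j\bigl(i(q-1)\bigr)/(q-1)$. We call $\nu$ \emph{admissible} if, for all $i$ and $k$,
\[
\nu(k)\le\nu(i)+\rho(i,k),\qquad\text{where }\ \rho(i,k)=\sum_{j\in\Z_t}\max\{0,\,s_j(k)-s_j(i)\}.
\]
\end{definition}

\begin{theorem}\label{codes}
Let $n\mid p-1$. The $H$-invariant subgroups of $M_n$ are the groups $B\oplus K$, where $B\le\Z_n$ and $K=\bigoplus_\ell K_\ell$. Here, for each prime power $\ell^a$ exactly dividing $n$, the group $K_\ell\le M^0_{\ell^a}$ is as follows.
\begin{enumerate}
\item If $H=Z\rtimes E$ with $E\le\Z_p^*$, then $K_\ell=K(\nu_\ell)$, with $\nu_\ell$ constant on the cosets of $\langle \ell,E\rangle$.
\item If $S=\PSL(d,q)$ and $\ell=r$, then $K_\ell=K(\nu)$, with $\nu$ admissible.
\item If $S=M_{23}$ and $\ell=2$, then $K_\ell$ is $0$, the even subcode of the Golay code, or $M_2^0$.
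\item In all other cases, $K_\ell=\ell^bM^0_{\ell^a}$, with $0\le b\le a$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{defX}
Given $K$ as above, let $m$ be the product of the numbers $\ell^b$, over those $\ell$ for which $K_\ell$ has the form $\ell^bM^0_{\ell^a}$ with $0\le b\le a$. Thus $M_m^0$ is a direct summand of $M_n^0/K$. A homomorphism $\chi\colon H_0\to\Z_m$ gives a crossed homomorphism $\phi_\chi\colon H\to M_m^0$, where $\phi_\chi(h)$ is the sum-zero component of the function
\[
\alpha\mapsto\chi\bigl(z_\alpha^{-1}\,h\,z_{h^{-1}(\alpha)}\bigr).
\]
(Our convention is $\phi(gh)=\phi(g)+g\phi(h)$.) We define a group $X=X(H,K)$, and a crossed homomorphism $\phi_\chi\colon H\to M_n^0/K$ for each $\chi\in X$.
\begin{enumerate}
\item If $S=\PSL(d,q)\ne\PSL(3,2)$, then $X$ consists of the homomorphisms $\chi\colon\F_q^*\to\Z_m$ with $\chi(\lambda^{q_0})=\chi(\lambda)$. It is cyclic of order $\gcd(m,q_0-1)$. We apply $\chi$ to $h\in H_0$ by way of the scalar by which $h$ multiplies the first basis vector.
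\item If $S=M_{11}$ or $\PSL(3,2)$, and $m$ is even, then $X=\Hom(H_0,\Z_m)\cong\Z_2$.
\item If $S=\PSL(3,2)$ and $|K_2|=8$, then $X=\Z_2$ and $\phi_0=0$. Regard $\Omega$ as $\F_2^3\setminus\{0\}$, so that $f\mapsto\sum f(\alpha)\alpha$ identifies $M_2^0/K_2$ with $\F_2^3$. The group $\AGL(3,2)$ has a doubly transitive subgroup $\PSL(2,7)$ that complements the translations. Let $\phi_1(h)$ be the translation part of its element with linear part $h$.
\item In all other cases, $X=0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{cohom}
In the setting of Theorem~\ref{codes}, the map $(\psi,\chi)\mapsto\psi+\phi_\chi$ induces an isomorphism
\[
\Hom(H/S,\Z_n/B)\oplus X(H,K)\ \cong\ H^1\bigl(H,\,M_n/(B\oplus K)\bigr).
\]
\end{theorem}

\begin{theorem}\label{main}
Let $p$ be any odd prime. The imprimitive transitive groups of degree $p^2$ are, up to conjugacy, the following groups on $\Omega\times\Omega$. Here $S,L\in\cS$, and $f\in C_i$ acts by $(x,y)\mapsto(x,y+f(x))$.
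\begin{enumerate}
\item[\rm(I)] The groups $G$ with $S\times L\le G\le N(S)\times N(L)$.
\item[\rm(II)] The groups $C_i\rtimes W$, where $2\le i\le p-1$ and $S\times1\le W\le N(S)\times\Z_p^*$, with $S=Z$ unless $i=p-1$. The pair $(h,c)\in W$ acts by $(x,y)\mapsto(hx,cy)$.
\item[\rm(III)] For $1\le i\le p-1$ and $e\mid p-1$, the group generated by $C_i$ and the maps $z\mapsto uz+b$ of $\Z_{p^2}$ with $u^e=1$. Here $(x,y)$ is identified with $x+py$, for $0\le x<p$.
\item[\rm(IV)] For $n=n_L$, and $H,B,K,\psi,\chi$ as in Theorems~\ref{codes} and~\ref{cohom}, the inverse image in $N(L)\wr H$ of
\[
\bigl\{(f,h)\in M_n\rtimes H:\ f+(B\oplus K)=\psi(h)+\phi_\chi(h)\bigr\}\ \le\ \bigl(N(L)/L\bigr)\wr H .
\]
\end{enumerate}
Two groups on the list are conjugate in $\Sym(p^2)$ if and only if their parameters are equal or differ in one of the following ways:
\begin{itemize}
\item in {\rm(I)}, by interchanging the two factors;
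\item in {\rm(IV)} with $S=Z$, by replacing every $\nu_\ell$ with $i\mapsto\nu_\ell(ui)$, for a single $u\in\Z_p^*$;
\item in {\rm(IV)} with $S=\PSL(d,q)\neq\PSL(3,2)$, by replacing $\chi$ with $r^j\chi$, for some $j$.
\end{itemize}
\end{theorem}

The groups (I)--(III), and the groups (IV) with $S=Z$ or $A_p$, appear in another form in \cite{DW}. We include short proofs for them, because these are needed to settle conjugacy.

In \S\ref{known} we collect the results that we quote. Theorem~\ref{codes} is proved in \S\ref{codesec}, Theorem~\ref{cohom} in \S\ref{cohomsec}, and Theorem~\ref{main} in \S\ref{mainsec}. In \S\ref{appl} we count the groups for small $p$, finding for instance $545$ transitive groups of degree $49$, and we treat the family of monomial groups left open in \cite{BFO}.

\section{Some known results}\label{known}

\subsection{Cyclic codes}

Let $\ell\neq p$. Over the $\ell$-adic integers, the sum-zero part of the group ring of $Z$ is a product of unramified discrete valuation rings, one for each orbit of multiplication by $\ell$ on $\Omega\setminus\{0\}$. Listing its ideals gives the first part of the next lemma (cf.\ \cite{CS}). The second part holds because $\Z_p[Z]$ is uniserial.

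\begin{lemma}\label{cyclic}
The $Z$-invariant subgroups of $M^0_{\ell^a}$ are the $K(\nu)$, and distinct $\nu$ give distinct subgroups. After extending scalars to an unramified ring containing $\zeta$, the module $K(\nu)$ is spanned by the functions $\alpha\mapsto\ell^{\nu(i)}\zeta^{i\alpha}$. The $Z$-invariant subspaces of $M_p$ are $C_0,C_1,\dots,C_p$.
\end{lemma}

\begin{theorem}[Klemm \cite{Klemm}, Mortimer \cite{Mort}]\label{heart}
Let $S\in\cS$ be nonabelian and let $\ell\ne p$ be prime. Then $M_\ell^0$ is an irreducible $S$-module, unless $(S,\ell)$ is $(\PSL(2,11),3)$, $(M_{23},2)$ or $(\PSL(d,q),r)$. For $(M_{23},2)$, the only proper nonzero submodule is the even subcode of the Golay code.
\end{theorem}

\begin{theorem}[{\cite[Thm.~3.17]{Huff}}]\label{RS}
For $2\le i\le p-2$, the group of monomial automorphisms of $C_i$ is $\AGL(1,p)\times\Z_p^*$, where $\Z_p^*$ acts by scalars.
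\end{theorem}

For the repetition code $C_1$ and its dual $C_{p-1}$, this group is clearly $\Sym(p)\times\Z_p^*$.

\subsection{The Bardoe--Sin theorem}

Let $Y$ be the space of $\F$-valued functions with sum $0$ on the points of the projective space of $\F_q^d$. It has a basis of \emph{basis monomials} $x_1^{b_1}\cdots x_d^{b_d}$. Here $0\le b_i\le q-1$, the degree is divisible by $q-1$, and the $b_i$ are neither all $0$ nor all $q-1$. The \emph{type} $s$ of such a monomial is given by $s_j=\sum_iw_j(b_i)/(q-1)$. The types that occur form the set
\[
\cH=\bigl\{s\in\{1,\dots,d-1\}^{\Z_t}:\ 0\le rs_{j+1}-s_j\le(r-1)d\ \text{ for all }j\bigr\},
\]
which we order componentwise.

\begin{theorem}[{Bardoe--Sin \cite[Thms.~A, B]{BS}; see also \cite[\S5]{CSX}}]\label{BSthm}
The $\PGL(d,q)$-submodules of $Y$ correspond to the downward closed subsets of $\cH$. Each is spanned by the basis monomials whose types lie in the corresponding subset.
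\end{theorem}

With the obvious notation, the composition factors of $Y$ are thus the modules $V(s)=Y_{\le s}/Y_{<s}$. For $q=2$ they are exterior powers of the dual of the natural module.

\subsection{Cohomology}

\begin{theorem}[Bell \cite{Bell}]\label{Bellthm}
We have $H^1(\SL(d,2),\Lambda^k\F_2^d)=0$ for $d\ge5$ and $0<k<d$. Also $H^1(\SL(3,2),\F_2^3)\cong\Z_2$.
\end{theorem}

A crossed homomorphism $\phi\colon G\to V$ defines an \emph{affine action} $g*v=gv+\phi(g)$, and $\phi$ is a coboundary exactly when this action has a fixed point. For other standard facts, see \cite{Brown}.

\begin{lemma}\label{ppart}
Let $Z$ be a Sylow $p$-subgroup of a finite group $W$. Let $D$ be a $p$-primary $W$-module that is induced from the trivial subgroup as a $Z$-module, and let $C$ be a submodule. Put $\Sigma=\sum_{z\in Z}z$. Then
\[
H^1(W,D/C)\cong\bigl((C^Z/\Sigma C)\otimes\Hom(Z,\Q/\Z)\bigr)^{N_W(Z)}.
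\]
\end{lemma}

\begin{proof}
Distinct Sylow $p$-subgroups meet trivially, so restriction identifies the left side with $H^1(Z,D/C)^{N_W(Z)}$. Since $D$ is induced, $H^1(Z,D/C)\cong H^2(Z,C)$. Cup product with $H^2(Z,\Z)=\Hom(Z,\Q/\Z)$ identifies this with the tensor product. Both maps commute with $N_W(Z)$.
\end{proof}

The map $x\mapsto ux+b$ acts on $\Hom(Z,\Q/\Z)$ as $u^{-1}$. By Burnside's transfer theorem, every nonabelian $S\in\cS$ contains such a map with $u\ne1$.

\section{Codes modulo a prime power that admit $\PGL(d,q)$}\label{codesec}

\begin{theorem}\label{lattice}
For every $a\ge1$, the $\PGL(d,q)$-invariant subgroups of $M^0_{r^a}$ are the $K(\nu)$ with $\nu$ admissible. All of them are $\PGammaL(d,q)$-invariant.
\end{theorem}

The proof does not use the primality of $p=(q^d-1)/(q-1)$, so the theorem holds for all $d\ge2$ and all $q$. The corresponding question for affine groups was answered by Abdukhalikov \cite{Abd}. Our lower bound below adapts Wan's carry-counting argument \cite{Wan}. Chandler, Sin and Xiang \cite{CSX} combined that argument with Theorem~\ref{BSthm} and Stickelberger's theorem to compute Smith normal forms, and we use the same three tools.

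Put $Q=q^d$. Let $R$ be the unramified extension of the $r$-adic integers with residue field $\F$, with $\val(r)=1$, and let $\tau\colon\F\to R$ be the Teichm\"uller map. For $0<i<p$, put
\[
f_i(x)=\tau(x)^{i(q-1)}\qquad(x\in\F^*).
\]
As a function on $\Omega$, this is $\alpha\mapsto\zeta^{i\alpha}$. The $f_i$ form a basis of the sum-zero functions $\Omega\to R$, and their reductions $\bar f_i$ form a basis of $Y$. The following form of Theorem~\ref{BSthm} is close to Delsarte's results in \cite{Del}.

\begin{lemma}\label{singer}
The submodule of $Y$ generated by $\bar f_i$ is spanned by the $\bar f_k$ with $s(k)\le s(i)$. Every element of $\cH$ is the type of some $i$.
\end{lemma}

\begin{proof}
Fix $c$ with $1\le c\le d-1$. Consider the $\F_q^*$-invariant functions $\F\to\F$ that are polynomials in the coordinates $x_1,\dots,x_d$, without constant term and of degree at most $c(q-1)$. Reducing by $x_h^q=x_h$ shows that this space is spanned by the basis monomials with $s_0\le c$.

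The functions $x,x^q,\dots,x^{q^{d-1}}$ have the same $\F$-span as the coordinates, and the $q$th power map permutes them. So the same reduction shows that the space is spanned by the powers $x^N$ with $0<N<Q-1$, $q-1\mid N$, and base-$q$ digit sum at most $c(q-1)$. These are the $\bar f_k$ with $s_0(k)\le c$.

The semilinear bijection $f\mapsto f^r$ permutes both bases of $Y$ and shifts the types of both cyclically. Hence, for every $j$, the condition $s_j\le c$ defines the same subspace in the two bases. Intersecting over $j$, we find that $Y_{\le s}$ is spanned by the $\bar f_k$ with $s(k)\le s$. So $\bar f_i$ lies in $Y_{\le s(i)}$ but not in $Y_{<s(i)}$, and Theorem~\ref{BSthm} gives both assertions.
\end{proof}

For $g\in\GL(d,q)$, write $f_i\circ g=\sum_kc_{ik}(g)f_k$, and let $\mu(i,k)=\min_g\val c_{ik}(g)$.

\begin{proposition}\label{exponent}
We have $\mu(i,k)=\rho(i,k)$ for all $i$ and $k$.
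\end{proposition}

\begin{proof}
\emph{Step 1. We have $\mu(i,k)\ge\rho(i,k)$.}
Add nonnegative integers $n_h$ in base $r$, and let $\kappa_j$ be the sum of the carries into the positions congruent to $j$ modulo $t$. A carry replaces $r$ units in one position by one unit in the next. This lowers $w_j$ by $q-1$ if the new position is congruent to $j$, and does not change it otherwise. Thus
\begin{equation}\label{carry}
\sum_hw_j(n_h)=w_j\Bigl(\sum_hn_h\Bigr)+(q-1)\kappa_j .
\end{equation}
In particular, $w_j$ is subadditive. Since also $w_j(qN)=w_j(N)$, reducing a positive integer modulo $Q-1$ into the range $[1,Q-1]$ does not increase $w_j$.

Write $g(x)=\sum_{h=0}^{d-1}\beta_hx^{q^h}$ with $\beta_h\in\F$. Let $u$ be large, and put $N=i(q-1)Q^u$. Because $\tau(gx)\equiv\sum_h\tau(\beta_h)\tau(x)^{q^h}\pmod r$, we have, modulo $r^u$,
\[
f_i(gx)\equiv\Bigl(\sum_h\tau(\beta_h)\tau(x)^{q^h}\Bigr)^{N}
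=\sum_{n_0+\dots+n_{d-1}=N}\binom{N}{n_0,\dots,n_{d-1}}\prod_h\tau(\beta_h)^{n_h}\cdot\tau(x)^{\sum_hn_hq^h}.
\]
A term contributes to $c_{ik}(g)$ only if $\sum_hn_hq^h\equiv k(q-1)\pmod{Q-1}$. In that case
\[
(q-1)s_j(k)\le\sum_hw_j(n_h)=(q-1)\bigl(s_j(i)+\kappa_j\bigr),
\]
by \eqref{carry}. By Kummer's theorem, the multinomial coefficient has valuation $\sum_j\kappa_j$, which is therefore at least $\rho(i,k)$.

\smallskip
\emph{Step 2. If $s(k)\le s(i)$, then $\mu(i,k)=0$.} This follows from Lemma~\ref{singer}.

\smallskip
\emph{Step 3. If $s(i)\le s(k)$, then $\mu(i,k)=|s(k)|-|s(i)|$, where $|s|=\sum_js_j$.}
Let $\theta(x)=\varepsilon^{\Tr_{\F/\F_r}x}$, with $\varepsilon$ a primitive $r$th root of unity, and put $\hat f(y)=\sum_{x\ne0}f(x)\theta(xy)$. Then $\hat f_i=\gamma_if_{p-i}$, where $\gamma_i$ is the Gauss sum $\sum_{x\neq0}f_i(x)\theta(x)$.

By Stickelberger's theorem \cite[Prop.~6.13]{Wash}, $(r-1)\val\gamma_i$ is the base-$r$ digit sum of $(p-i)(q-1)$. The digits of this number in the positions congruent to $j$ add up to $rs_{j+1}(p-i)-s_j(p-i)$. Also $s_j(p-i)=d-s_j(i)$. Hence $\val\gamma_i=|s(p-i)|=td-|s(i)|$.

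Let $g^\dagger$ be the inverse of the adjoint of $g$ for the form $\Tr_{\F/\F_q}(xy)$. Then $\widehat{f\circ g}=\hat f\circ g^\dagger$, which gives
\[
c_{ik}(g)\,\gamma_k=\gamma_i\,c_{p-i,p-k}(g^\dagger).
\]
Therefore $\mu(i,k)=\mu(p-i,p-k)+|s(k)|-|s(i)|$. The first term on the right is $0$ by Step~2.

\smallskip
\emph{Step 4. We have $\mu(i,k)\le\rho(i,k)$.}
The $R\GL(d,q)$-module generated by $f_i$ is $Z$-invariant, so it equals $\bigoplus_kr^{\mu(i,k)}Rf_k$. It follows that $\mu(i,k)\le\mu(i,h)+\mu(h,k)$ for all $h$. The inequalities defining $\cH$ are preserved by componentwise minima, so we may choose $h$ with $s(h)=\min\{s(i),s(k)\}$. Steps 2 and 3 now give $\mu(i,k)\le|s(k)|-|s(h)|=\rho(i,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
An invariant subgroup is $Z$-invariant, so it is some $K(\nu)$. Since $R$ is free over the $r$-adic integers, $K(\nu)$ is invariant if and only if $R\otimes K(\nu)$ is. The latter is spanned by the $r^{\nu(i)}f_i$, so it is invariant if and only if $\nu(k)\le\nu(i)+\mu(i,k)$ for all $i,k$. Now apply Proposition~\ref{exponent}.

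Finally, $\PGammaL(d,q)$ is generated by $\PGL(d,q)$ and the map $x\mapsto x^r$ of $\F$. This map acts on $\Omega$ as multiplication by $r$, so it preserves every $K(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codes}]
The projection of $M_n$ onto the constants is $p^{-1}\sum_{z\in Z}z$. So an invariant subgroup splits as $B\oplus K$, and $K$ is the sum of its primary parts. Case (1) follows from Lemma~\ref{cyclic}, since the multiplier $u$ permutes the $K(\nu)$ by multiplying the argument of $\nu$ by $u$. Case (2) is Theorem~\ref{lattice}. In case (3) we have $a=1$, and Theorem~\ref{heart} applies.

In the remaining cases $M_\ell^0$ is irreducible, because $3\nmid 11-1$. Choose $b\le a$ maximal with $K_\ell\le\ell^bM^0_{\ell^a}$. Then $K_\ell$ maps onto $\ell^bM^0_{\ell^a}/\ell^{b+1}M^0_{\ell^a}$, so $K_\ell=\ell^bM^0_{\ell^a}$ by Nakayama's lemma.
\end{proof}

\begin{remark}\label{Ninv}
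If $S$ is nonabelian, then every subgroup in Theorem~\ref{codes} is $N(S)$-invariant.
\end{remark}

\begin{remark}
For solvable, alternating and symmetric groups, invariant codes modulo $\ell^a$ correspond to chains of $a$ invariant codes modulo $\ell$ \cite[\S5.1]{DW}. This fails for projective groups. For $\PSL(3,8)$, with $p=73$ and $r^a=8$, we have $\cH=\{1,2\}^3$. An admissible $\nu$ is a nondecreasing function of $|s|\in\{3,4,5,6\}$ with steps at most $1$. So $M^0_8$ has $20$ invariant subgroups, whereas there are $35$ chains.
\end{remark}

\section{Crossed homomorphisms}\label{cohomsec}

Primality of $p$ is again not needed for the next theorem. The strategy of passing to the fixed points of a torus is familiar from Cline, Parshall and Scott \cite{CPS}.

\begin{theorem}\label{vanish}
Suppose $q>2$ or $d\ge5$. Then $H^1(\PGL(d,q),V)=0$ for every subquotient $V$ of the $\PGL(d,q)$-module $M^0_{r^a}$.
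\end{theorem}

\begin{proof}
By the long exact sequence and extension of scalars, we may assume $V=V(s)$. If $q=2$, apply Theorem~\ref{Bellthm}. So assume $q>2$. The scalars have order prime to $r$, so we may work with $G=\GL(d,q)$.

Let $T$ be the diagonal subgroup. For a pair $\pi=\{i,j\}$ of indices, let $G_\pi$ be generated by $T$ and the copy of $\GL(2,q)$ on the coordinates $i,j$. The groups $G_\pi$ generate $G$.

\smallskip
\emph{Step 1. We have $H^1(G_\pi,V)=0$.}
The group $T_\pi$ of diagonal matrices with equal entries in places $i$ and $j$ is central in $G_\pi$ and has order prime to $r$. Also $G_\pi/T_\pi\cong\PGL(2,q)$. So it suffices to show that $H^1(\PGL(2,q),V^{T_\pi})=0$.

The module $V^{T_\pi}$ is a subquotient of the space of functions on the $T_\pi$-orbits of projective points. Such an orbit is specified by the set of nonzero coordinates outside $\pi$, together with either the point $[x_i:x_j]$ of the projective line or the condition $x_i=x_j=0$. Hence every composition factor of $V^{T_\pi}$ is trivial or is the Steinberg module. The Steinberg module is projective. The trivial module has $H^1=0$, because $\PGL(2,q)$ has no quotient of order $r$ when $q>2$.

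\smallskip
Now let $\phi\colon G\to V$ be a crossed homomorphism. We may assume $\phi(T)=0$. By Step~1, the set $A_\pi$ of fixed points of $G_\pi$ in the affine action is a coset of $V^{G_\pi}$, and it lies in $V^T$. We must find a point common to all the $A_\pi$.

The basis monomials are eigenvectors of $T$. The fixed ones are $x_J=\prod_{i\in J}x_i^{q-1}$, and $x_J$ has type $(|J|,\dots,|J|)$. If $s$ is not constant, then $V^T=0$, and $0$ is the required point. So let $s=(k,\dots,k)$. Then $V^T$ has the basis $\{x_J:|J|=k\}$, and we write $v_J$ for the coordinates of $v\in V^T$.

\smallskip
\emph{Step 2. The space $V^{G_\pi}$ is spanned by the $x_J$ with $|J\cap\pi|\ne1$.}
If $J\cap\pi=\emptyset$, then $x_J$ is invariant. If $\pi\subseteq J$, then the sum-zero component of the invariant function $(1-x_i^{q-1})(1-x_j^{q-1})x_{J\setminus\pi}$ lies in $Y_{\le s}$ and has image $x_J$ in $V$.

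Conversely, let $v\in V^{G_\pi}$, and suppose $i\in J$ and $j\notin J$. Substitute $x_i+x_j$ for $x_i$ in $v$. In the result, the basis monomial $x_i^{q-2}x_j\,x_{J\setminus\{i\}}$ has coefficient $-v_J$. This monomial has type $s$, since adding $q-2$ and $1$ involves no carry. It does not occur in $v$, since $q>2$. Thus $v_J=0$.

\smallskip
So there are constants $c(\pi,J)$ such that
\[
A_\pi=\{v\in V^T:\ v_J=c(\pi,J)\text{ whenever }|J\cap\pi|=1\}.
\]

\emph{Step 3. The constant $c(\pi,J)$ does not depend on $\pi$.}
Let $\sigma$ be the permutation matrix of a transposition of two indices that are both in $J$ or both outside $J$. It lies in some $G_{\pi'}$, so it fixes a point $v'\in V^T$ in the affine action. Thus $\sigma*v=v'+\sigma(v-v')$. Since $\sigma$ permutes the basis of $V^T$ and fixes $x_J$, we get $(\sigma*v)_J=v_J$ for $v\in V^T$. As $\sigma*A_\pi=A_{\sigma(\pi)}$, we conclude that $c(\sigma(\pi),J)=c(\pi,J)$. These transpositions generate a group that is transitive on the pairs $\pi$ with $|J\cap\pi|=1$.

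\smallskip
The vector with coordinates $v_J=c(\pi,J)$ therefore lies in every $A_\pi$, and $\phi$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cohom}]
We have $M_n/(B\oplus K)=(\Z_n/B)\oplus V$, where $V=M_n^0/K=\bigoplus_\ell V_\ell$. Since $S$ is perfect or has order $p$, the first summand contributes $\Hom(H/S,\Z_n/B)$. Since $V^Z=0$, the inflation--restriction sequence gives
\[
H^1(H,V)\cong H^1(S,V)^{H/S}.
\]
This vanishes if $S=Z$, as $p\nmid|V|$. Assume now that $S$ is nonabelian.

\smallskip
\emph{Case 1. Assume $V_\ell=M^0_{\ell^b}$.}
We have $H^1(S,\Z_{\ell^b})=0$, so Shapiro's lemma gives
\[
H^1(S,V_\ell)\cong H^1(S,M_{\ell^b})\cong\Hom(S_0,\Z_{\ell^b}).
\]
The last map restricts a cocycle to $S_0$ and evaluates at $0$. It commutes with the stabilizer of $0$ in $N(S)$, and it takes the class of $\phi_\chi$ to $\chi|_{S_0}$.

For $S=A_p$, $\PSL(2,11)$ and $M_{23}$, the group $S_0$ is $A_{p-1}$, $A_5$ and $M_{22}$, which are perfect. For $S=M_{11}$ and $\PSL(3,2)$, it is $M_{10}$ and $\Sym(4)$, with abelianization $\Z_2$. For the other projective groups, $S_0=\F_q^{d-1}\rtimes\GL(d-1,q)$. Its abelianization is $\F_q^*$, by way of the eigenvalue on the point $0$, and $H/S$ acts on this as $\Gal(\F_q/\F_{q_0})$. So the primes of this case together contribute the groups in Definition~\ref{defX}(1) and (2).

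\smallskip
\emph{Case 2. Assume $S=\PSL(d,q)$, $\ell=r$, and Case 1 does not apply.}
Since $d$ is prime, Theorem~\ref{vanish} gives $H^1(S,V_\ell)=0$ unless $S=\PSL(3,2)$. For that group $n\mid6$, so $K_2$ is the space of linear forms and $V_2\cong\F_2^3$. By Theorem~\ref{Bellthm}, $H^1(S,V_2)\cong\Z_2$. The cocycle $\phi_1$ is not a coboundary, because its affine action is transitive.

\smallskip
\emph{Case 3. Assume $S=M_{23}$ and $|V_2|=2^{11}$.}
In any affine action on $V_2$, the group $Z$ has exactly one fixed point. The stabilizer of this point contains $N_S(Z)=23{:}11$, which is a maximal subgroup of index $40320$ \cite{Atlas}. As $40320>2^{11}$, the stabilizer is $S$. So $H^1(S,V_2)=0$.

\smallskip
By Theorem~\ref{codes}, there are no other cases.
\end{proof}

\begin{remark}\label{action}
The group $N(S)$ acts trivially on $\Hom(H/S,\Z_n/B)$, because $N(S)/S$ is abelian. In Definition~\ref{defX}(1), Case~1 shows that it acts on $X$ as multiplication by the powers of $r$. In the other cases $|X|\le2$.
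\end{remark}

\section{The imprimitive groups of degree $p^2$}\label{mainsec}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed groups are transitive and imprimitive. Conversely, let $G$ be such a group, with blocks $\{x\}\times\Omega$. We may assume $G\le N(L)\wr H$, where $H$ is the group induced on the set of blocks, $S\in\cS$ is its socle, and $L\in\cS$ is the socle of the group induced on a block by its stabilizer.

Let $C=G\cap L^p$. Then $C\ne1$, because $p^2$ divides $|G|$, whereas $p^2\nmid|H|$ and $p\nmid n_L$. Since $C$ is normal in $G$ and $L$ is simple, $C$ projects onto each factor $L$.

\smallskip
\emph{Case 1. Assume $C=L^p$.}
Put $n=n_L$. Then $G/L^p$ is a subgroup of $M_n\rtimes H$ that projects onto $H$. As in \cite[\S5]{DW}, it is determined by its intersection $J$ with $M_n$, which is $H$-invariant, and by a crossed homomorphism $H\to M_n/J$. Conjugation by $M_n$ changes the latter by an arbitrary coboundary. Theorems~\ref{codes} and~\ref{cohom} show that $G$ is conjugate to a group of type (IV).

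\smallskip
\emph{Case 2. Assume $C\ne L^p$ and $L$ is nonabelian.}
A subdirect product of nonabelian simple groups is a product of diagonal subgroups, over a partition of the factors. This partition is $H$-invariant and $H$ is primitive, so $C\cong L$. The actions of $C$ on the $p$ blocks fall into at most two equivalence classes, which $G$ permutes transitively. Since $p$ is odd, there is only one class. So we may assume $C=1\times L$.

The components of an element of $G$ on the various blocks now induce the same automorphism of $L$. They are equal, because $L$ has trivial centralizer in $\Sym(p)$. Hence $G\le H\times N(L)$. The $p$-elements of $G$ lie in $S\times L$ and generate a subgroup that projects onto $S$. Thus $G$ contains $S\times L$ and has type (I).

\smallskip
\emph{Case 3. Assume $C\ne L^p$ and $L=Z$.}
Here $L^p=M_p$. Let $W$ be the image of $G$ in $\Z_p^*\wr H$. By Sylow's theorem we may assume $Z\le W$. Since $C$ is $W$-invariant, $C=C_i$ with $1\le i\le p-1$. By Theorem~\ref{RS} and the comment after it, $W\le H\times\Z_p^*$, and $S=Z$ unless $i\in\{1,p-1\}$. The $p$-elements of $W$ generate $S\times1$.

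Up to conjugation by $M_p$, the group $G$ is determined by $W$, $i$ and a class in $H^1(W,M_p/C_i)$. The zero class gives $C_i\rtimes W$, which has type (I) if $i=1$ and type (II) otherwise. Its Sylow $p$-subgroups have exponent $p$, because $\Sigma C_i=0$.

We have $C_i^Z/\Sigma C_i=C_1$. An element $(x\mapsto ux+b,\,c)$ of $N_W(Z)$ acts on the tensor product in Lemma~\ref{ppart} as the scalar $c/u$. So a nonzero class exists only if $c=u$ throughout $N_W(Z)$. This forces $S=Z$ and
\[
W=\{(x\mapsto ux+b,\ u):\ u^e=1,\ b\in\Z_p\}
\]
for some $e\mid p-1$. In that case $H^1(W,M_p/C_i)\cong\Z_p$, and the scalars $\Z_p^*$ permute its nonzero elements transitively. So there is one further conjugacy class. The group of type (III) has this $W$ and this $C_i$, and it contains a $p^2$-cycle, so it represents that class.

\smallskip
\emph{Conjugacy.}
The Sylow $p$-subgroup is $\Z_p\times\Z_p$ in type (I). It has order $p^{i+1}$ and exponent $p$ in type (II), order $p^{i+1}$ and exponent $p^2$ in type (III), and order $p^{p+1}$ in type (IV). So conjugate groups have the same type and the same $i$. In type (III), the order of $G$ then determines $e$.

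A group with two nontrivial block systems embeds in $\Sym(p)\times\Sym(p)$, so its order is not divisible by $p^3$. Thus groups of types (II) and (IV) have only one such system. An element $g$ that conjugates one of them to another therefore lies in $\Sym(p)\wr\Sym(p)$. It follows that the two groups have the same $S$ and $L$, that $g\in N(L)\wr N(S)$, and that they have the same $H$.

In type (II), the image of $g$ in $\Z_p^*\wr N(S)$ preserves $C_i$. It therefore lies in $N(S)\times\Z_p^*$, which normalizes $W$. So the groups are equal. In type (IV), the image of $g$ lies in $M_n\rtimes N(S)$. The subgroup $M_n$ fixes both $B\oplus K$ and the cohomology class. The action of $N(S)$ on these data is given by the proof of Theorem~\ref{codes}(1) and by Remarks~\ref{Ninv} and~\ref{action}. It yields exactly the stated identifications.

Finally, let $G$ have type (I). A block through $(0,0)$ of size $p$, other than the row and the column, is the graph of a bijection $\Omega\to\Omega$. It is invariant under the stabilizer $S_0\times L_0$, which forces $S=L=Z$. It is then a line, and the stabilizer of $(0,0)$ in $G$ consists of scalars. Groups of this last kind are determined by their orders. Every other $G$ has exactly two nontrivial block systems. So, after interchanging the factors if necessary, a conjugating element lies in $\Sym(p)\times\Sym(p)$. It then lies in $N(S)\times N(L)$, which normalizes $G$.
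\end{proof}

\section{Applications}\label{appl}

\subsection{The number of transitive groups of degree $p^2$}

The group $\Z_a\times\Z_b$ has $\sigma(a,b)=\sum_{i\mid a,\,j\mid b}\gcd(i,j)$ subgroups. By Theorem~\ref{main}, the conjugacy classes are counted as follows.
\begin{itemize}
\item Type (I) corresponds to the subgroups of the groups $\Z_{n_S}\times\Z_{n_L}$, up to interchanging the factors.
\item Type (II) has $(p-2)\,\sigma(p-1,p-1)+\sum_{S\ne Z}\sigma(n_S,p-1)$ classes.
\item Type (III) has $p-1$ classes for each divisor of $p-1$.
\item For given $L$ and $H$, the number of classes of type (IV) is $\sum_{b\mid n_L}\gcd(b,|H:S|)$ times the number of $N(S)$-orbits of pairs $(K,\chi)$.
\end{itemize}
For example, the numbers of type (IV) for $p=7$ are:
\[
\begin{array}{c|ccccccc}
L\,\backslash\,H&Z&7{:}2&7{:}3&7{:}6&\PSL(3,2)&A_7&\Sym(7)\\\hline
\PSL(3,2)&1&1&1&1&1&1&1\\
A_7&6&6&6&6&10&4&6\\
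Z&24&24&48&48&40&16&24
\end{array}
\]

\begin{corollary}
For $3\le p\le13$, the numbers of conjugacy classes of imprimitive groups of degree $p^2$ are as follows.
\[
\begin{array}{r|rrrr|r}
p&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\text{total}\\\hline
3&4&5&4&10&23\\
5&23&53&12&95&183\\
7&42&164&24&275&505\\
11&55&378&40&328&801\\
13&88&1012&72&1089&2261
\end{array}
\]
\end{corollary}

There are $11$, $28$ and $40$ primitive groups of degrees $9$, $25$ and $49$ \cite{BL}. We obtain $34$ transitive groups of degree $9$ and $211$ of degree $25$, in agreement with the computer enumeration \cite{Hulpke}. In degree $49$, just beyond the census of \cite{HRT}, we obtain $545$.

\subsection{Monomial groups of prime degree}

Let $D=(\C^*)^\Omega$ be the group of diagonal matrices in $\GL(p,\C)$. We regard each $M_n$ as a subgroup of $D$, by identifying $\Q/\Z$ with the roots of unity. A finite group $G\le D\rtimes\Sym(p)$ has a \emph{permutation part} $H$ and a \emph{diagonal subgroup} $J=G\cap D$. The groups with $H=\Sym(p)$, and those with $p\le11$, are among the ones classified in \cite{BFO}. The next theorem deals with the family that remains. Representatives for the classes are constructed in its proof.

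\begin{theorem}\label{monomial}
Suppose $p=(q^d-1)/(q-1)>7$ is prime and $H$ has socle $S=\PSL(d,q)$.
\begin{enumerate}
\item The possible diagonal subgroups are the finite groups $J=J_p\oplus B\oplus\bigoplus_{\ell\ne p}K_\ell$. Here $J_p$ is a $\Sym(p)$-invariant $p$-group, $B$ is a $p'$-group of scalars, $K_\ell=M^0_{\ell^{b}}$ for some $b=b_\ell$ when $\ell\ne r$, and $K_r=K(\nu)\le M^0_{r^a}$ for some $a$ and some admissible $\nu$.
\item For each such $J$, we have $H^1(H,D/J)\cong\Z_{|H:S|}\oplus\Z_{q_0-1}$.
\item The finite irreducible groups with permutation part $H$ and diagonal subgroup $J$ form exactly $|H:S|\cdot c$ conjugacy classes in $\GL(p,\C)$. If $J$ is not scalar, $c$ is the number of orbits of the multiplicative group $\langle r\rangle$ on $\Z_{q_0-1}$. If $J$ is scalar, $c$ is the number of nonzero orbits of $\langle r,-1\rangle$. Distinct pairs $(H,J)$ give distinct classes.
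\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $\ell\ne p$, argue as for Theorem~\ref{codes}, using Theorems~\ref{heart} and~\ref{lattice}. It remains to show that an $S$-invariant finite $p$-subgroup of $D$ is $\Sym(p)$-invariant. Such a subgroup corresponds to an $S$-invariant lattice $\Lambda$ in $\Q_p^\Omega=\Q_p\oplus U$, where $U$ is the sum-zero subspace.

As a $Z$-module, $U$ is the $p$th cyclotomic extension of $\Q_p$, so its $Z$-invariant lattices form a chain. By Theorem~\ref{RS}, the only proper nonzero $S$-submodule of $C_{p-1}$ is $C_1$. Hence the $S$-invariant lattices in $U$ are the multiples of the lattice of integral vectors and of the inverse image of $C_1$ in it. They are $\Sym(p)$-invariant, and consecutive quotients are alternately $C_1$ and $C_{p-1}/C_1$.

Let $\Lambda'=\Lambda\cap U$, and let $\Lambda''$ be the projection of $\Lambda$ to $U$. By Goursat's lemma, $S$ acts trivially on $\Lambda''/\Lambda'$. So this quotient is $0$ or $C_1$, and $\Sym(p)$ acts trivially on it too. Thus $gv-v\in\Lambda'$ for all $g\in\Sym(p)$ and $v\in\Lambda$.

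(2) The module $D/J$ is the sum of its primary parts and a uniquely divisible group. The $p$-part has $H^1=0$ by Lemma~\ref{ppart}, since $N_S(Z)$ acts trivially on the constants and nontrivially on $\Hom(Z,\Q/\Z)$. The constants of order prime to $p$ contribute the homomorphisms $\psi$ from $H/S$ to their quotient by $B$, and these form a cyclic group of order $|H:S|$.

Let $D^0_\ell=\bigcup_aM^0_{\ell^a}$ for $\ell\ne p$. Theorem~\ref{vanish} gives $H^1(S,D_r^0/K_r)=0$, so this summand contributes nothing. For $\ell\ne r$, multiplication by $\ell^{b}$ identifies $D^0_\ell/K_\ell$ with $D^0_\ell$. As in Case~1 of the proof of Theorem~\ref{cohom}, these summands contribute the cocycles $\phi_\chi$, where $\chi$ is a character of $\F_q^*$ with $\chi^{q_0}=\chi$. There are $q_0-1$ such characters. So the groups with given $H$ and $J$ are represented, up to conjugation by $D$, by the cocycles $\psi+\phi_\chi$.

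(3) The subgroup $J$ is the solvable radical of $G$. Suppose first that it is not scalar. Since $H$ is primitive, the $p$ coordinate characters of $J$ are distinct. Hence $G$ is irreducible, and a matrix conjugating $G$ to another such group is monomial, so lies in $D\rtimes N(S)$. The group $N(S)$ preserves $H$, $J$ and $\psi$, and replaces $\chi$ by the characters $\chi^{r^j}$. This gives the count.

Now let $J$ be scalar. Conjugate groups then have the same $J$, and the same $H$ by comparison of orders. Let $\varrho_\chi$ be the monomial representation of $H$ on the functions $f$ on $\F_q^d\setminus\{0\}$ with $f(\lambda v)=\chi(\lambda)^{-1}f(v)$. Its cocycle differs from $\phi_\chi$ by a coboundary and a homomorphism $H/S\to\C^*$. So the classes in (2) are also represented, once each, by the groups
\[
G_{\psi,\chi}=\{\lambda\varrho_\chi(h):\ h\in H,\ \lambda\in\C^*,\ \lambda J=\psi(h)\},\qquad\psi\in\Hom(H/S,\C^*/J).
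\]
If $\chi=1$, this group is reducible. For $\chi,\chi'\ne1$, Mackey's formula shows that $\varrho_\chi|_S$ is irreducible. It also shows that $\varrho_\chi|_S\cong\varrho_{\chi'}|_S$ only if $\chi'=\chi$, or $d=2$ and $\chi'=\chi^{-1}$.

Applying the Frobenius map to the coordinates conjugates $G_{\psi,\chi^r}$ to $G_{\psi,\chi}$. The Fourier transform on $\F_q^d$, taken with a Galois-invariant additive character, conjugates $G_{\psi,\chi}$ to $G_{\psi,\chi^{-1}}$. These two maps induce on $S$ the field automorphism and the inverse transpose, which together with the inner automorphisms generate $\operatorname{Aut}(S)$.

Conversely, suppose $g$ conjugates $G_{\psi,\chi}$ to $G_{\psi',\chi'}$. It carries the last term $\varrho_\chi(S)$ of the derived series to $\varrho_{\chi'}(S)$. After composing $g$ with the maps above and an element of $\varrho_\chi(S)$, we may assume that it induces the identity on $S$. When $d=2$ the inverse transpose is inner, so in every case we may also assume $\chi'=\chi$. Then $g$ is scalar by Schur's lemma, and $\psi'=\psi$.
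\end{proof}

\end{document}
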